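\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defi}{\operatorname{def}}
\DeclareMathOperator{\exc}{exc}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\clawconstant}{c_{\mathrm{claw}}}

\title{Claws of Degree $4n/9$ Are Unavoidable in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $u(n)$ for the largest $d$ such that all $n$-vertex tournaments contain all $n$-vertex claws with at most $d$ branches, and put $\clawconstant=\limsup_{n\to\infty}u(n)/n$. Ai and Lan recently showed that $2/5\le\clawconstant\le10/21$. We prove that $\floor{4n/9}\le u(n)\le(7n+2)/15$ for $n\ge21$ and that $4/9\le\clawconstant<7/15$. The lower bound follows from the fact that every tournament has a spanning claw of depth at most $3$ with fewer than $n/9$ branches of length $3$. This also gives a negative answer to the question of Ai and Lan whether their bound $n/5$ for this number is asymptotically sharp.
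\end{abstract}

\section{Introduction}\label{sec:intro}

An $n$-vertex oriented graph is called \emph{$n$-unavoidable} when it is a subgraph of all $n$-vertex tournaments. Directed paths have this property \cite{Redei}, and Saks and S\'os \cite{SaksSos} asked how many directed paths can be joined at a common root before it is lost.

Given a partition $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $n-1$, the \emph{claw} $C(\lambda)$ consists of directed paths of lengths $\lambda_1,\ldots,\lambda_k$, its \emph{branches}, which start at one vertex, its \emph{root}, and are otherwise disjoint. Its \emph{degree} is $k$ and its \emph{excess} is $\exc(\lambda)=\sum_i\max\{\lambda_i-2,0\}$. Following \cite{AiLan}, we denote by $u(n)$ the largest $d$ for which all $n$-vertex claws of degree at most $d$ are $n$-unavoidable, and we put $\clawconstant=\limsup_{n\to\infty}u(n)/n$.

A conjecture of Saks and S\'os would have given $\clawconstant=1/2$. It was refuted by Lu, whose papers \cite{Lu1991,Lu1993,Lu1996} place $\clawconstant$ between $3/8$ and $25/52$. Lu, Wang and Wong \cite{LuWangWong} narrowed this to $19/50\le\clawconstant\le11/23$ in 1998. The best previous bounds in the literature are $2/5\le\clawconstant\le10/21$, due to Ai and Lan \cite{AiLan}. We strengthen both.

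\begin{theorem}\label{thm:lower}
For $n\ge3$, all $n$-vertex claws of degree at most $\floor{4n/9}$ are $n$-unavoidable.
\end{theorem}

\begin{theorem}\label{thm:upper}
For $n\ge21$, some $n$-vertex tournament has no spanning claw of excess less than $\floor{(n-6)/15}$, and hence $u(n)\le(7n+2)/15$. Moreover, $\clawconstant<7/15$.
\end{theorem}

The length of the interval for $\clawconstant$ thus drops from $8/105$ to less than $1/45$. We do not determine the exact value.

\begin{corollary}\label{cor:interval}
We have $\frac49\le\liminf_{n\to\infty}\frac{u(n)}n\le\clawconstant<\frac7{15}$.
\end{corollary}

Theorem~\ref{thm:lower} is deduced from the next statement, which was proved in \cite{AiLan} with $5$ in place of $9$.

\begin{theorem}\label{thm:structural}
Every tournament on $n\ge2$ vertices has a spanning claw in which all branches have length at most $3$ and at most $\floor{(n-1)/9}$ have length $3$.
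\end{theorem}

As in \cite{AiLan}, the task is to find a root $x$ at which the bipartite graph of arcs from $N^+(x)$ to $N^-(x)$ has small Hall deficiency and satisfies Hall's condition with capacity two. Ai and Lan start at a vertex of maximum outdegree and change the root once. We use induction on vertex-weighted tournaments instead. A minimal counterexample can be reweighted so that all admissible roots have the same deficiency and no vertex has a larger one, which rules out vertices of very small outdegree. We then uncross the Hall obstructions to obtain disjoint sets, called cores, such that each vertex of more than average outdegree lies in a core or can be attached to one. A core together with its attached vertices turns out to have less than average outdegree, and this is a contradiction.

The reweighting is in the spirit of Kaplansky's completely mixed games \cite{Kaplansky}; vertex weights and linear programming were applied to second neighbourhoods by Fisher \cite{Fisher} and Seacrest \cite{Seacrest}. Uncrossing is a standard tool in the theory of connectivity, see for instance \cite{Hamidoune}.

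For the upper bound we use the observation from \cite{AiLan} that the deficiency at the root of a spanning claw is at most its excess. Our tournaments have three large and three small classes, arranged cyclically. The same six-class layout, with Hall obstructions of the same two kinds, appears in the work of Chen, Chen and Liu \cite{ChenChenLiu}, who construct regular tournaments in which all deficiencies are positive. We make the classes transitive and choose the remaining arcs by threshold rules, so that all deficiencies are at least $(n-6)/15$.

\section{Preliminaries}\label{sec:prelim}

Tournaments are finite. The out- and in-neighbourhood of $x$ are $N^+(x)$ and $N^-(x)$, and $N^+[x]=N^+(x)\cup\{x\}$. The notation $Y\to Z$, read ``$Y$ dominates $Z$'', means that $y\to z$ for all $y\in Y$ and $z\in Z$; in particular, $Y$ and $Z$ are then disjoint. Partitions are written in nonincreasing order and padded with zeros. The following is \cite[Lemma 2.1]{SaksSos}.

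\begin{lemma}\label{lem:dominance}
Suppose that $\lambda$ and $\mu$ are partitions of one integer and $\sum_{i\le j}\lambda_i\ge\sum_{i\le j}\mu_i$ for all $j$. Then every tournament containing $C(\mu)$ contains $C(\lambda)$.
\end{lemma}

A \emph{weighting} of a tournament with vertex set $V$ is a function $w\colon V\to(0,\infty)$, and $w(X)=\sum_{v\in X}w(v)$. When no weighting is specified, all weights are $1$. For $Y\subseteq N^-(x)$, let $\Gamma_x(Y)$ consist of the outneighbours of $x$ which have an outneighbour in $Y$. The \emph{deficiency} of $x$ is
\[
\defi(x)=\max_{Y\subseteq N^-(x)}\bigl(w(Y)-w(\Gamma_x(Y))\bigr).
\]
For unit weights, Ore's formula \cite{Ore1955} says that this is the number of inneighbours of $x$ missed by a maximum matching from $N^+(x)$ to $N^-(x)$. Call $x$ \emph{admissible} if $w(Y)\le2w(\Gamma_x(Y))$ for all $Y\subseteq N^-(x)$. The next lemma comes from \cite{AiLan}, and we include a short proof.

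\begin{lemma}\label{lem:roots}
Let $x$ be a vertex of an unweighted tournament on at least two vertices.
\begin{enumerate}
\item[(i)] If $x$ is admissible, it is the root of a spanning claw whose branches have length at most $3$, with at most $\defi(x)$ of length $3$.
\item[(ii)] If $x$ is the root of a spanning claw $C(\lambda)$, then $\defi(x)\le\exc(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a maximum matching $M$ from $N^+(x)$ to $N^-(x)$, and then duplicate each vertex of $N^+(x)$. By Hall's theorem, augmenting paths turn $M$ into a matching which covers $N^-(x)$, and they keep covered vertices covered. This assigns at most two inneighbours of $x$ to each outneighbour and uses at least $|M|$ outneighbours. Hence at most $|N^-(x)|-|M|=\defi(x)$ outneighbours receive two vertices. Each outneighbour, followed by its assigned vertices in a suitable order, forms a branch.

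For (ii), on each branch which meets $N^-(x)$ take the arc entering its first vertex in $N^-(x)$. These arcs form a matching from $N^+(x)$ to $N^-(x)$ which misses at most $\max\{\lambda_i-2,0\}$ inneighbours of $x$ on the $i$th branch.
\end{proof}

\section{A minimal counterexample}\label{sec:minimal}

Call a vertex of a weighted tournament \emph{good} if it is admissible and its deficiency is at most $w(V)/9$. This section and the next prove the following result. All decimal fractions in the proof are exact.

\begin{theorem}\label{thm:weighted}
Every weighted tournament has a good vertex.
\end{theorem}

Suppose not, and let $T$, with vertex set $V$, have the fewest vertices among tournaments which admit a weighting with no good vertex.

\begin{lemma}\label{lem:equal}
There is a weighting of $T$ with total weight less than $9$ in which every vertex has deficiency at most $1$ and every admissible vertex has deficiency exactly $1$.
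\end{lemma}

\begin{proof}
For $x\in V$ and $q\in\mathbb R^V$, let $f_x(q)$ be the maximum of the linear forms
\[
q(Y)-q(\Gamma_x(Y))-q(V)/9\qquad\text{and}\qquad q(Y)-2q(\Gamma_x(Y))
\]
over all $Y\subseteq N^-(x)$. If $q\ge0$ and $f_x(q)>0$ for all $x$, then the support of $q$ is nonempty and induces a weighted tournament with no good vertex. By the choice of $T$, such a vector $q$ has no zero entry.

Choose $w\ge0$ with $w(V)=1$ to maximize $\varepsilon=\min_xf_x(w)$. Then $\varepsilon>0$, so $w$ is positive. For each $x$ let $L_x$ be a form attaining $f_x(w)$. Suppose that $L_y(w)>\varepsilon$ for some $y$. There is a vector $h\ne0$ with $L_x(h)=0$ for all $x\ne y$, and we choose its sign so that $L_y(h)\ge0$. If $h$ has a negative entry, then for some $t>0$ the vector $w+th$ is nonnegative and has a zero entry, while all $L_x$ are positive on it. This is impossible, so $h\ge0$. For small $t>0$, the vector $w-th$ is positive, has total weight less than $1$, and satisfies $L_x(w-th)\ge\varepsilon$ for all $x$. Rescaling it contradicts the choice of $w$.

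Hence $f_x(w)=\varepsilon$ for every $x$. So $\defi(x)\le1/9+\varepsilon$, with equality if $x$ is admissible. Now divide $w$ by $1/9+\varepsilon$.
\end{proof}

Fix such a weighting $w$, and put $W=w(V)<9$. For $X\subseteq V$ and $f\colon V\to\mathbb R$, define
\[
d_X^\pm(v)=w(N^\pm(v)\cap X)+\tfrac12w(\{v\}\cap X),\qquad f[X]=\sum_{v\in X}w(v)f(v).
\]
Then $d_X^+(v)+d_X^-(v)=w(X)$ and $d_X^\pm[X]=w(X)^2/2$. Put $d^\pm=d_V^\pm$ and $\psi=d^+-d^-+1$. Taking $Y=N^-(v)$ in the inequality $\defi(v)\le1$ shows that $\psi(v)\ge0$. Thus
\begin{equation}\label{eq:psi}
\psi\ge0,\qquad(\psi-1)[V]=0,\qquad d^-(v)=\frac{W+1-\psi(v)}2<5-\frac{\psi(v)}2.
\end{equation}

A \emph{cut} is a pair $(Y,Z)$ of nonempty sets with $Y\to Z$. It is a cut \emph{into} $X$ if $Z\subseteq X$. Writing $S=V\setminus(Y\cup Z)$, we define its \emph{level} $\ell$ and its \emph{potential} $\varphi$ by
\[
\ell(Y,Z)=2w(Y)+2w(Z)-W-1,\qquad
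\varphi(Y,Z)=\ell(Y,Z)+2-w(Y)=w(Z)-w(S)+1.
\]
For $v\in Z$ we have $d^-(v)=w(Y)+w(Z)-d_Z^+(v)+d_S^-(v)$, that is,
\begin{equation}\label{eq:point}
2d_Z^+(v)=\ell(Y,Z)+\psi(v)+2d_S^-(v).
\end{equation}
Summing over $Z$ with weights, and using $\psi\ge0$, gives
\begin{equation}\label{eq:sum}
\psi[Z]\le w(Z)\bigl(w(Z)-\ell(Y,Z)\bigr),\qquad w(Z)\ge\ell(Y,Z).
\end{equation}
Two cuts $(Y,Z)$ and $(Y',Z')$ with $Y\cap Y'\ne\varnothing$ and $Z\cap Z'\ne\varnothing$ can be \emph{uncrossed}: the pairs $(Y\cap Y',Z\cup Z')$ and $(Y\cup Y',Z\cap Z')$ are cuts, and
\begin{equation}\label{eq:uncross}
\ell(Y\cap Y',Z\cup Z')+\ell(Y\cup Y',Z\cap Z')=\ell(Y,Z)+\ell(Y',Z').
\end{equation}
If $Z\cap Z'\ne\varnothing$ and $w(Y)+w(Y')\ge5$, then $Y\cap Y'\ne\varnothing$ holds automatically, since indegrees are less than $5$.

For each $x$ fix $Y_x\subseteq N^-(x)$ such that $A_x=\Gamma_x(Y_x)$ satisfies
\begin{equation}\label{eq:witness}
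w(Y_x)=w(A_x)+1\ \text{ if $x$ is admissible},\qquad w(Y_x)>2w(A_x)\ \text{ otherwise}.
\end{equation}
With $Z_x=N^+[x]\setminus A_x$, the pair $(Y_x,Z_x)$ is a cut. Since $2w(N^+[x])=W-1+\psi(x)+w(x)$,
\begin{equation}\label{eq:own}
\begin{aligned}
\ell(Y_x,Z_x)&=\psi(x)+w(x)&&\text{if $x$ is admissible},\\
\varphi(Y_x,Z_x)&>\psi(x)+w(x)&&\text{otherwise}.
\end{aligned}
\end{equation}

The minimality of $T$ allows us to enlarge the first set of any cut.

\begin{lemma}\label{lem:step}
For every cut $(Y,Z)$ there are $P\subseteq V\setminus(Y\cup Z)$ and $Q\subseteq Z$ such that $Y\cup P\to Z\setminus Q$ and one of the following holds:
\[
\text{\rm(a)}\ \ w(P)\ge w(Q)+1-w(Y)/9,\qquad\qquad\text{\rm(b)}\ \ w(P)>2w(Q).
\]
If $Q=Z$, then {\rm(a)} implies $\varphi(Y,Z)\le(\ell(Y,Z)+2)/10$, and {\rm(b)} implies $\varphi(Y,Z)<1-w(Z)$.
\end{lemma}

\begin{proof}
As $Y\ne V$, the weighted tournament $T[Y]$ has a good vertex $y$. Put $P=Y_y\setminus Y$ and $Q=A_y\cap Z$. Since $y$ dominates $Z$, the set $P$ avoids $Z$ and dominates $Z\setminus Q$. In $T[Y]$, the set $\Gamma_y(Y_y\cap Y)$ lies in $A_y\cap Y$, so
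\[
w(Y_y\cap Y)\le\min\{w(A_y\cap Y)+w(Y)/9,\ 2w(A_y\cap Y)\}.
\]
Subtracting this from (\ref{eq:witness}) gives (a) or (b). If $Q=Z$, then $\varphi(Y,Z)\le w(Q)-w(P)+1$. In case (b) this is less than $1-w(Z)$. In case (a) it is at most $w(Y)/9$, and we substitute $w(Y)=\ell(Y,Z)+2-\varphi(Y,Z)$.
\end{proof}

A cut $(Y,Z)$ is \emph{tight} if its level exceeds $1$ and no cut into $Z$ has a larger level.

\begin{lemma}\label{lem:tight}
Tight cuts exist, and a tight cut $(Y,Z)$ of level $\ell$ has $w(Y)\ge0.9(\ell+2)$. Moreover, $W>5$ and all cuts have level less than $16/7$.
\end{lemma}

\begin{proof}
Let $x$ maximize $\psi$, so that $\psi(x)\ge1$. Each $y\in Y_x$ has $d^+(y)\ge w(Z_x)+d_{Y_x}^+(y)$, so the weighted average of $\psi$ on $Y_x$ is at least $\varphi(Y_x,Z_x)$. By (\ref{eq:own}), $x$ is admissible and $\ell(Y_x,Z_x)>1$. Hence a cut of maximum level is tight.

Apply Lemma~\ref{lem:step} to a tight cut $(Y,Z)$ of level $\ell$. In both cases $w(P)>w(Q)$, so tightness forces $Q=Z$. As $w(Z)\ge\ell>1$, both cases give $\varphi(Y,Z)\le(\ell+2)/10$, which is the bound on $w(Y)$. Together with (\ref{eq:sum}) it yields
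\[
9>W=2w(Y)+2w(Z)-\ell-1\ge2.8\ell+2.6,
\]
and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $(Y,Z)$ be a cut and let $1\le L\le16/7$ be such that all cuts into $Z$ have level at most $L$. If $\varphi(Y,Z)>(L+2)/10$, there are cuts $(Y_1,Z_1)$ and $(Y_2,Z_2)$ into $Z$ with
\[
Y\subseteq Y_1,\qquad Y_2\cap Z_1=\varnothing,\qquad\varphi(Y_1,Z_1)\ge\varphi(Y,Z),\qquad
\ell(Y_2,Z_2)\ge\varphi(Y_1,Z_1)+\tfrac79w(Y_1).
\]
\end{lemma}

\begin{proof}
Among the cuts $(Y_1,Z_1)$ into $Z$ with $Y_1\supseteq Y$ and potential at least $\varphi(Y,Z)$, choose one with $Y_1$ maximal. Let $\ell_1$ and $\varphi_1$ be its level and potential, and apply Lemma~\ref{lem:step} to it. Suppose that $Q=Z_1$. Case (a) would give $\varphi_1\le(L+2)/10$, which is false. Case (b) would give $w(Z_1)<1-\varphi_1$, and then (\ref{eq:sum}) and $\varphi_1>1/5$ imply
\[
W=\ell_1+2w(Z_1)+3-2\varphi_1\le3w(Z_1)+3-2\varphi_1<6-5\varphi_1<5,
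\]
contrary to Lemma~\ref{lem:tight}. So $(Y_2,Z_2)=(Y_1\cup P,Z_1\setminus Q)$ is a cut. In case (b) its potential exceeds $\varphi_1$, contrary to the maximality of $Y_1$. Hence (a) holds, and $\ell(Y_2,Z_2)\ge\ell_1+2-\frac29w(Y_1)=\varphi_1+\frac79w(Y_1)$.
\end{proof}

\begin{corollary}\label{cor:size}
Let $(Y,Z)$ be a cut of level $\ell$.
\begin{enumerate}
\item[(i)] We have $w(Y)\ge g(\ell)$, where $g(\ell)=\min\{\ell+\frac{11}7,\ \frac92\ell-\frac97\}$.
\item[(ii)] If $\ell\ge1$ and all cuts into $Z$ have level at most $L$, where $L\le16/7$, then $w(Y)\ge\ell+1.8-L/10$. In particular, $\ell\ge1$ always implies $w(Y)\ge\ell+\frac{11}7$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $L$ as in Lemma~\ref{lem:growth}, either $\varphi(Y,Z)\le(L+2)/10$ or $\varphi(Y,Z)+\frac79w(Y)\le L$. Equivalently,
\[
w(Y)\ge\min\{\ell+1.8-L/10,\ 4.5(\ell+2-L)\}.
\]
Taking $L=16/7$ gives (i). The second term minus the first is $3.5\ell+7.2-4.4L$, which is positive for $\ell\ge1$ and $L\le16/7$. This gives (ii).
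\end{proof}

The next lemma lets us treat admissible and inadmissible vertices together.

\begin{lemma}\label{lem:vertex}
If $\psi(x)>1/2$, there are a cut $(Y,Z)$ into $N^+[x]$ and a number $t\ge0$ with
\[
w(Y\cap N^+[x])\le t\qquad\text{and}\qquad\ell(Y,Z)\ge\psi(x)+w(x)+\tfrac{14}9t.
\]
\end{lemma}

\begin{proof}
If $x$ is admissible, take $(Y_x,Z_x)$ and $t=0$. Otherwise $\varphi(Y_x,Z_x)>1/2>3/7$, so Lemma~\ref{lem:growth} applies to $(Y_x,Z_x)$ with $L=16/7$. Put $t=w(N^+[x]\setminus Z_1)$. Then $\varphi(Y_1,Z_1)=\psi(x)+w(x)+w(Y_1)-2t$, and this is at least $\psi(x)+w(x)$ by (\ref{eq:own}). Hence $w(Y_1)\ge2t$, and $(Y_2,Z_2)$ is the required cut.
\end{proof}

\section{Cores}\label{sec:cores}

If $(Y,Z)$ is tight, then $Y$ consists of all vertices dominating $Z$. So the cut is determined by $Z$, and we call $Z$ a \emph{tight set}. A \emph{core} is an inclusion-maximal tight set.

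\begin{lemma}\label{lem:union}
The union of two intersecting tight sets is tight. Hence cores are pairwise disjoint, and a tight set which meets a core is contained in it.
\end{lemma}

\begin{proof}
Let $(Y,Z)$ and $(Y',Z')$ be tight with $Z\cap Z'\ne\varnothing$. A cut $(Y'',Z'')$ of maximum level into $Z\cup Z'$ is tight, and by symmetry we may assume that $Z''$ meets $Z$. Since $w(Y),w(Y'')>2.7$, we can uncross it with $(Y,Z)$. By (\ref{eq:uncross}) and the tightness of $Z$, the cut $(Y\cap Y'',Z\cup Z'')$ also has maximum level. Its second set meets $Z'$, so the same step with $(Y',Z')$ gives a cut of maximum level whose second set is $Z\cup Z'$.
\end{proof}

Fix a core $B$, with tight cut $(R,B)$, and write
\[
S=V\setminus(R\cup B),\qquad m=w(B),\qquad b=\ell(R,B)=1+a.
\]
Thus $a>0$. Lemma~\ref{lem:tight}, (\ref{eq:sum}) and $W<9$ give
\begin{equation}\label{eq:core}
2.7+0.9a\le w(R)<5.5+0.5a-m,\qquad b\le m<2.8-0.4a.
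\end{equation}
When $m\le2$, the bound on $\psi[B]$ in (\ref{eq:sum}) will suffice. The next three lemmas improve it for heavier cores.

\begin{lemma}\label{lem:heavy}
Let $m>2$, and let $(Y,Z)$ be a cut of level $\ell\ge1$ with $B\subseteq Z$. Then all cuts into $Z$ have level at most $b$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:size}(ii) gives $w(Z)<5+\ell/2-(\ell+11/7)<3$, so $w(Z\setminus B)<1$. A cut of maximum level into $Z$ is tight, and its second set has weight more than $1$ by (\ref{eq:sum}). This set meets $B$, so it lies in $B$, and the level is at most $b$.
\end{proof}

Put $\alpha=\min\{1/2,(1+3a)/4\}$. We shall use
\begin{equation}\label{eq:alpha}
\alpha m\le b,\qquad(1-\alpha)b\ge\max\{0.5,\ 0.72-0.18a\},\qquad(2-\alpha)b\le\max\{2,\ 1.5b\}.
\end{equation}
For $a\ge1/3$ these follow from $\alpha=1/2$ and $m<8/3\le2b$. For $a<1/3$ they follow, in order, from $4b-(1+3a)(2.8-0.4a)=0.4(1-3a)(3-a)$, from $(1-\alpha)b=0.75(1-a^2)\ge0.75-0.25a$, and from $8-4(2-\alpha)b=(1-a)(1-3a)$.

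\begin{lemma}\label{lem:closure}
Let $m>2$, and let $x\in B$ have $\psi(x)>(1-\alpha)b$. Then $\psi(x)\le b$, and there are a set $Q\subseteq B$ and a number $z$ such that
\[
\psi(x)\le z\le d_B^+(x),\qquad w(Q)\ge z,\qquad\psi[Q]\le z(z-\psi(x)).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:alpha}), Lemma~\ref{lem:vertex} applies to $x$. Let $(Y,Z)$ and $t$ be as there, and put $\ell=\ell(Y,Z)$. Since $R\subseteq N^-(x)$,
\begin{equation}\label{eq:YR}
w(Y\cup R)\le d^-(x)+t.
\end{equation}

Suppose that $Y\cap R=\varnothing$. The function $g$ has slope at least $1$, so Corollary~\ref{cor:size}(i) gives $w(Y)-t\ge g(\psi(x))$. By (\ref{eq:psi}), (\ref{eq:core}) and (\ref{eq:YR}),
\[
\min\{3\psi(x)+\tfrac{22}7,\ 10\psi(x)-\tfrac{18}7\}=\psi(x)+2g(\psi(x))<4.6-1.8a.
\]
This is impossible, because $\psi(x)>0.5$ and $\psi(x)>0.72-0.18a$. So $(Y\cap R,Z\cup B)$ is a cut, and its level is at most $b$ by Lemma~\ref{lem:heavy}.

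Suppose next that $Z\cap B=\varnothing$. The last bound then reads $w(Y\cap R)+w(Z)\le w(R)$, that is, $w(Y)+w(Z)\le w(Y\cup R)$. By (\ref{eq:psi}) and (\ref{eq:YR}) we get $\ell+\psi(x)\le2t$. With $\ell\ge\psi(x)+\frac{14}9t$ this gives $\ell\ge8\psi(x)>4$, contrary to Lemma~\ref{lem:tight}.

Thus $Q=Z\cap B$ is nonempty, and (\ref{eq:uncross}) gives $\ell(Y\cup R,Q)\ge\ell\ge\psi(x)+w(x)$. As $B$ is tight, $\psi(x)\le b$. Put $z=w(Q)-w(x)/2$. Then $z\le d_B^+(x)$ since $Q\subseteq N^+[x]$, while (\ref{eq:sum}) gives $z\ge\psi(x)$ and
\[
\psi[Q]\le\bigl(z+\tfrac12w(x)\bigr)\bigl(z-\psi(x)-\tfrac12w(x)\bigr)\le z(z-\psi(x)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:average}
If $m>2$, then $\psi[B]\le m\,p(m)$, where $p(r)=(1-2\alpha)b+\dfrac{\alpha r}{2-\alpha}$.
\end{lemma}

\begin{proof}
On $B$ define $\chi=b-\psi$ and $\omega=2d_S^-$. Both are nonnegative, the first by Lemma~\ref{lem:closure}. By (\ref{eq:point}),
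\begin{equation}\label{eq:chi}
d_B^+=b+\frac{\omega-\chi}2\quad\text{on }B,\qquad\omega[B]=\chi[B]+m(m-2b).
\end{equation}
Let $\gamma=\alpha/(2-2\alpha)$, so that $\gamma+1/2=\gamma/\alpha$. It is enough to prove
\begin{equation}\label{eq:goal}
(\chi+\gamma\omega)[B]\ge\alpha bm.
\end{equation}
Indeed, by (\ref{eq:chi}) this is equivalent to $\chi[B]\ge2\alpha bm-\alpha m^2/(2-\alpha)$, which is the assertion.

Let $x\in B$ minimize $\chi+\gamma\omega$, and write $\chi_0=\chi(x)$, $\omega_0=\omega(x)$ and $\eta=\chi_0+\gamma\omega_0$. If $\eta\ge\alpha b$, we are done. So assume that $c=b-\eta/\alpha$ is positive. Then $\chi_0<\alpha b$, and Lemma~\ref{lem:closure} provides $Q$ and $z$. Using the minimality of $\eta$ on $B\setminus Q$, we obtain
\[
(\chi+\gamma\omega)[B]\ge\eta\bigl(m-w(Q)\bigr)+b\,w(Q)-\psi[Q]\ge\eta m+z(2b-\eta-\chi_0-z).
\]
We claim that the last product is at least $bc$. It is concave in $z$, so we only check the ends of the interval $[\psi(x),d_B^+(x)]$. At $z=b-\chi_0$ it equals
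\[
(b-\chi_0)(b-\eta)\ge b(b-2\eta)\ge bc.
\]
At $z=b+(\omega_0-\chi_0)/2$, its first factor is at least $b-\chi_0/2$, and its second factor equals $c+(1/\alpha-3/2)\chi_0\ge c+\chi_0/2$. Since $b-c\ge\chi_0$, the product is again at least $bc$. Finally, $bc\ge\alpha mc=\alpha bm-\eta m$ by (\ref{eq:alpha}), and (\ref{eq:goal}) follows.
\end{proof}

It remains to account for the vertices $x$ with $\psi(x)>1$ which lie in no core. For each of them, fix a cut $(Y,Z)$ and a number $t$ as in Lemma~\ref{lem:vertex}, and choose a cut $(Y',Z')$ of maximum level into $Z$. This cut is tight, and we \emph{attach} $x$ to the core containing $Z'$. Let $X$ be the set of vertices attached to $B$. For $x\in X$ we have $Z'\subseteq B\cap N^+(x)$ and $\ell(Y',Z')\ge\psi(x)$, so the tightness of $B$ and (\ref{eq:sum}) give
\begin{equation}\label{eq:attached}
\psi(x)\le b,\qquad\psi(x)\le d_B^+(x).
\end{equation}

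\begin{lemma}\label{lem:attached}
Let $L=16/7$, or let $m>2$ and $L=b$. Then
\[
(\psi-1)[X]\le\frac a{2b}\bigl(m(m-b)-\psi[B]\bigr)+a(5.4+0.2L-0.5a-2m).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:attached}), each $x\in X$ has $\psi(x)-1\le\frac ab\psi(x)\le\frac abd_B^+(x)$. Hence (\ref{eq:point}) gives
\[
(\psi-1)[X\cap S]\le\frac ab\,d_B^+[S]=\frac ab\,d_S^-[B]=\frac a{2b}\bigl(m(m-b)-\psi[B]\bigr).
\]

Now let $x\in X\cap R$, with its cut $(Y,Z)$ and number $t$. The set $Z$ meets $B$, and $w(Y)+w(R)>18/7+2.7>5$, so $(Y,Z)$ and $(R,B)$ can be uncrossed. As $B$ is tight, $\ell(Y\cap R,Z\cup B)\ge\ell(Y,Z)\ge\psi(x)+t$. All cuts into $Z\cup B$ have level at most $L$, by Lemma~\ref{lem:tight} or Lemma~\ref{lem:heavy}. So Corollary~\ref{cor:size}(ii) gives
\[
d_R^-(x)\ge w(Y\cap R)-t\ge\psi(x)+1.8-L/10.
\]
Put $\xi=w(X\cap R)$, $e=(\psi-1)[X\cap R]$ and $\rho=w(R)-2.8+L/10$. Since $d_R^-[X\cap R]\le\xi w(R)-\xi^2/2$, the last display and (\ref{eq:attached}) yield
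\[
e\le\min\{\rho\xi-\xi^2/2,\ a\xi\}.
\]
By (\ref{eq:core}) and $L\ge b$, we have $a\le\rho<2.7+0.5a+L/10-m$. It therefore suffices to show that $e\le a(2\rho-1.5a)$. If $\rho\le3a$, this follows from $e\le\rho^2/2$ and $(\rho-a)(\rho-3a)\le0$. If $\xi\le2\rho-1.5a$, it follows from $e\le a\xi$. In the remaining case $\xi>2\rho-1.5a>\rho$, and then $\rho\xi-\xi^2/2\le0.75a(2\rho-1.5a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We show that $\Delta=(\psi-1)[B\cup X]$ is negative for every core $B$. There is at least one core, the sets $B\cup X$ belonging to different cores are disjoint, and $\psi\le1$ outside them. So this will contradict $(\psi-1)[V]=0$.

Put $m_0=\max\{2,1.5b\}$. Lemma~\ref{lem:attached} with $L=16/7$, together with $\psi[B]\le m(m-b)$, gives $\Delta\le F_1(m)$, where
\[
F_1(r)=r(r-2-a)+a\bigl(\tfrac{41}7-\tfrac12a-2r\bigr).
\]
This function is convex, and
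\[
F_1(b)=-1+\tfrac{20}7a-\tfrac52a^2,\qquad
F_1(1.5b)=-\tfrac34+\tfrac{20}7a-\tfrac{11}4a^2,\qquad
F_1(2)=-\tfrac17a-\tfrac12a^2.
\]
All three values are negative, the first two because their discriminants are negative. Hence $\Delta<0$ when $b\le m\le m_0$.

Now let $m>m_0$. Lemma~\ref{lem:average}, and Lemma~\ref{lem:attached} with $L=b$, give $\Delta\le F_2(m)$, where
\[
F_2(r)=r\left(\Bigl(1-\frac a{2b}\Bigr)p(r)+\frac a{2b}(r-b)-1\right)+a(5.6-0.3a-2r).
\]
This function is also convex. We have $p(r)\le r-b$ whenever $r\ge(2-\alpha)b$, so (\ref{eq:alpha}) and $b<16/7$ imply $F_2(m_0)\le F_1(m_0)<0$. It remains to find some $r\ge m$ with $F_2(r)<0$.

If $a\ge1/3$, take $r=2b$. Here $p(r)=r/3$, and
\[
F_2(2b)=-\tfrac23+\tfrac{13}5a-\tfrac{79}{30}a^2<0,
\]
again because the discriminant is negative. If $a<1/3$, take $r=2.8-0.4a$, which exceeds both $m$ and $2b$. Then
\[
\frac{2b}rF_2(r)=ar+\frac{a^2b}r-(2+a)\bigl(b-p(r)\bigr),\qquad
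b-p(r)=\frac{(1+3a)(0.7+2.4a-1.5a^2)}{7-3a}.
\]
As $ar+a^2b/r\le2.8a+0.1a^2$, expanding gives
\[
\frac{2b(7-3a)}rF_2(r)\le-1.4+9.9a-23.6a^2+3a^3+4.5a^4\le-1.4+9.9a-22.1a^2.
\]
The right-hand side is negative since $9.9^2<4\cdot1.4\cdot22.1$. This completes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
Let $T$ be a tournament with vertex set $V$, where $|V|=n$. By Lemma~\ref{lem:roots}(i), we need an admissible vertex of deficiency strictly less than $n/9$. To obtain strictness, consider the tournament on $V\times V$ in which $(x,y)\to(x',y')$ if $x\to x'$, or if $x=x'$ and $y\to y'$. By Theorem~\ref{thm:weighted} it has a good vertex $(x,y)$. For $Y\subseteq N^-(x)$ and $Y'\subseteq N^-(y)$,
\[
\Gamma_{(x,y)}\bigl((Y\times V)\cup(\{x\}\times Y')\bigr)=(\Gamma_x(Y)\times V)\cup(\{x\}\times\Gamma_y(Y')).
\]
Hence $x$ and $y$ are admissible in $T$, and $n\defi(x)+\defi(y)\le n^2/9$. One of them has deficiency less than $n/9$.
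\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda$ be a partition of $n-1$ with $k\le4n/9$ parts, and let $T$ be a tournament on $n$ vertices. Take a claw $C(\mu)$ in $T$ as in Theorem~\ref{thm:structural}, with $t<n/9$ branches of length $3$. Then $\sum_{i\le j}\mu_i\le2j+\min\{j,t\}$ for all $j$. Also $n-1-2k\ge n/9-1>t-1$, so $n-1\ge2k+t$.

Let $j\le k$. If $\lambda_j\ge3$, then $\sum_{i\le j}\lambda_i\ge3j$. If $\lambda_j\le2$, then $\sum_{i\le j}\lambda_i\ge n-1-2(k-j)\ge2j+t$. For $j>k$ this sum is $n-1$. So Lemma~\ref{lem:dominance} applies, and $T$ contains $C(\lambda)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

For $k\ge1$, we define a tournament $T_k$ on $15k+6$ vertices. Its classes are
\[
X_i=\{x_{i,s}:0\le s\le k-1\},\qquad V_i=\{v_{i,t}:0\le t\le4k+1\}\qquad(i\in\mathbb Z/3\mathbb Z).
\]
Within a class, arcs go from the smaller second index to the larger. Between classes, $X_i\cup V_i\to V_{i+1}$, and the other pairs are oriented by the rules
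\begin{align*}
v_{i,t}\to x_{i,s}&\iff t\ge k-s,\\
v_{i,t}\to x_{i+1,s}&\iff t>k+s,\\
x_{i,s}\to x_{i+1,s'}&\iff s\ge s'.
\end{align*}

\begin{lemma}\label{lem:construction}
Every vertex of $T_k$ has deficiency at least $k$.
\end{lemma}

\begin{proof}
For $v=v_{i,t}$, take
\[
Y=V_{i-1}\cup X_{i-1}\cup\{v_{i,t'}:t'<t\},\qquad|Y|=5k+2+t.
\]
This set dominates $v$ and all its outneighbours in $V_i$. The other outneighbours of $v$ are the $4k+2$ vertices of $V_{i+1}$, exactly $\min\{t,k\}$ vertices of $X_i$, and at most $\max\{t-k,0\}$ vertices of $X_{i+1}$. So $|\Gamma_v(Y)|\le4k+2+t$.

For $x=x_{i,s}$, take
\[
Y=\{v_{i,t}:t\ge k-s\}\cup\{x_{i,s'}:s'<s\},\qquad|Y|=3k+2s+2.
\]
This set dominates $x$ and all its outneighbours in $X_i\cup V_{i+1}$. The vertex $x$ has $k-s$ outneighbours in $V_i$, $k+s+1$ in $V_{i-1}$, $s+1$ in $X_{i+1}$ and $s$ in $X_{i-1}$. So $|\Gamma_x(Y)|\le2k+2s+2$.
\end{proof}

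A few vertices can be saved by placing a small copy of the construction at the beginning of each $V_i$.

\begin{proposition}\label{prop:strict}
For $k=2\cdot66^2+66$, there is a tournament on $15k-3$ vertices in which every vertex has deficiency at least $k$.
\end{proposition}

\begin{proof}
Call $x_{i,s}$ \emph{late} if $s>k-66$ and \emph{early} otherwise, and let $H_i=\{v_{i,t}:t<66\}$. Change $T_k$ as follows, for each $i$.
\begin{enumerate}
\item Delete the last four vertices of $X_i$, and add a vertex $v_{i,4k+2}$ to $V_i$, with arcs given by the same rules.
\item Reorient $H_i$ as a copy of the $66$-vertex tournament $T_4$, and make $X_i$ dominate $H_i$.
\item Give each late vertex of $X_i$ a set of $132$ early vertices of $X_{i+1}$, and reverse its arcs to this set. The value of $k$ lets us take these sets pairwise disjoint.
\end{enumerate}
The resulting tournament has $15k-3$ vertices. We follow the sets $Y$ and the outneighbour counts in the proof of Lemma~\ref{lem:construction}.

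For $v_{i,t}$ with $t\ge66$, both $|Y|$ and the bound on $|\Gamma(Y)|$ lose four and gain one. For $v\in H_i$, take $Y=V_{i-1}\cup X_{i-1}\cup Y'$, where $Y'$ attains the deficiency of $v$ in $H_i$. Outside $H_i$, the set $\Gamma_v(Y)$ lies in $V_{i+1}$, so $\defi(v)\ge|X_{i-1}|+4=k$.

For an early vertex of $X_i$, the set $Y$ avoids $H_i$ and gains the new vertex, and there is at most one new outneighbour. For a late vertex of $X_i$, remove $H_i$ from $Y$. This costs at most $66$ vertices, and there are at most $66$ new outneighbours, all in $H_i$. The $132$ outneighbours lost in $X_{i+1}$ compensate for both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that some tournament on at most $n$ vertices has all deficiencies at least $d$, where $1\le d\le n/3$. Extend it to $n$ vertices so that the old vertices dominate the new ones. No old deficiency decreases, and each new vertex has deficiency at least $d$, as we see by taking all old vertices as $Y$. By Lemma~\ref{lem:roots}(ii), the extension has no spanning claw of excess less than $d$. The $n$-vertex claw with $d-1$ branches of length $3$, at most one of length $1$ and all others of length $2$ has excess $d-1$ and degree $\ceil{(n-d)/2}$. Therefore
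\begin{equation}\label{eq:u}
u(n)\le\frac{n-d-1}2.
\end{equation}

Apply this to $T_d$ with $d=\floor{(n-6)/15}\ge(n-20)/15$. We get $15u(n)\le7n+5/2$, and so $u(n)\le(7n+2)/15$.

For the last assertion, let $k$ be as in Proposition~\ref{prop:strict} and let $n$ be large. Replace each vertex of the tournament given there by a tournament on $q=\floor{n/(15k-3)}$ vertices. All deficiencies become at least $qk$, and (\ref{eq:u}) yields
\[
\clawconstant\le\frac12-\frac k{2(15k-3)}<\frac7{15}.\qedhere
\]
\end{proof}

\section{The remaining gap}\label{sec:gap}

Ai and Lan \cite{AiLan} describe the problem by two parameters. The first, $\theta$, is the upper limit, over tournaments of order $n\to\infty$, of $1/n$ times the least number of length-$3$ branches in a spanning claw of depth at most $3$. The second, $\sigma$, is in our notation the supremum of $\min_x\defi(x)/w(V)$ over integer-weighted tournaments. They prove $1/21\le\sigma\le\theta\le1/5$ and ask whether $\theta=1/5$. Theorem~\ref{thm:structural} and Proposition~\ref{prop:strict} give
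\[
\frac1{15}<\sigma\le\theta\le\frac19,
\]
so the answer is no.

These bounds also measure how far a tournament can be from having a \emph{strong Seymour vertex}, that is, a vertex whose out-neighbourhood can be matched into its second out-neighbourhood. The notion is due to Bai, Li and Park \cite{BaiLiPark}, who record an example of Dzitsoev showing that such a vertex need not exist. With all arcs reversed, our results say that some vertex always has such a matching missing fewer than $n/9$ outneighbours, and that $n/9$ cannot be replaced by $n/15$.

The value of $\clawconstant$ remains open. We have no example suggesting that $4/9$ is sharp, and all the final inequalities in the proof of Theorem~\ref{thm:weighted} have some slack. On the other side, the tournaments $T_k$ would make $7/15$ a natural guess, but Proposition~\ref{prop:strict} rules it out. We have not optimized that construction.

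\end{document}
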